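\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rema}{Remark}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\id{\mathrm{id}}

\begin{document}
\title{Topological toric manifolds without equivariant charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishida, Fukukawa and Masuda classified, by topological fans, the closed $2n$-manifolds with a $(\C^*)^n$-action that have an open dense orbit and are covered by equivariant linear charts. We remove both assumptions. An effective action on a closed connected $2n$-manifold comes from a topological fan if and only if its orbits have even dimension, it has a fixed point, and its fixed points are hyperbolic. It is enough that the action be of class $C^2$.

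Neither the parity condition nor hyperbolicity can be omitted, even when there are finitely many orbits and one of them is dense, and the theorem fails in class $C^1$. Without hyperbolicity, no classification by finitely many real parameters is possible.
\end{abstract}

\maketitle

\section{Introduction}

The classification of toric varieties by fans has two parts. One part describes how invariant affine charts are glued. The other, which rests on Sumihiro's theorem \cite{sumi74}, says that such charts exist. Ishida, Fukukawa and Masuda \cite{ifm13} carried the first part over to smooth actions and made the second a part of their definition.

\begin{defi}[\cite{ifm13}]
A \emph{topological toric manifold} is a closed smooth $2n$-manifold with an effective smooth $(\C^*)^n$-action such that some orbit is open and dense, and such that finitely many invariant open sets, each equivariantly diffeomorphic to a sum of complex one-dimensional smooth representations, cover the manifold.
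\end{defi}

Their main theorem \cite[Theorem 8.1]{ifm13} is a bijection between omnioriented topological toric manifolds and complete non-singular topological fans. They note that a dense orbit does not produce the charts, and Buchstaber and Panov \cite[Chapter 7]{bu-pa15} describe the class obtained by omitting the charts as intractable.

Two earlier results derive the charts from other hypotheses. Zung and Minh \cite[Section 7]{zu-mi14} obtain them for \emph{nondegenerate} actions of what they call elbolic type (see also \cite[Proposition 3.37]{zung14}). Nondegeneracy is imposed at every point of the manifold: the isotropy algebra must act on the normal space of the orbit as a Cartan subalgebra. Ishida and Karshon \cite{is-ka12} prove that a compact connected complex $n$-manifold with an effective action of $(S^1)^n$ by biholomorphisms and a fixed point is a toric variety. In that setting the complex structure provides the nondegeneracy.

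In this paper we give a criterion which assumes nondegeneracy at no point. Call a fixed point $p$ \emph{hyperbolic} if the differential at $p$ of \emph{some} element of $(\C^*)^n$ has no eigenvalue of absolute value one. No independence or non-resonance of eigenvalues is required. Throughout the paper, $r$ is an integer $\ge2$ or $\infty$.

\begin{theo}[see Theorem~\ref{theo:char}]\label{theo:intro1}
Let $(\C^*)^n$ act effectively and in class $C^r$ on a closed connected $2n$-manifold $X$. Then $X$ is equivariantly $C^r$ diffeomorphic to a topological toric manifold if and only if
\begin{enumerate}
\item[(E)] every orbit has even dimension, and
\item[(H)] there is a fixed point, and every fixed point is hyperbolic.
\end{enumerate}
Consequently the omnioriented actions satisfying {\rm(E)} and {\rm(H)} correspond bijectively to the complete non-singular topological fans of dimension $n$ {\rm(}Theorem~\ref{theo:class}{\rm)}.
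\end{theo}

Thus the dense orbit, the finiteness of the number of orbits, the charts and the $C^\infty$ smoothness are all conclusions. For an effective holomorphic action with a fixed point, (E) and (H) hold automatically, so the theorem is a real counterpart of that of Ishida and Karshon.

The main step is to show that the tangential representations at the fixed points are faithful. This does not follow from (E) and (H) locally, and our proof uses compactness. If one of these representations is known to be faithful, then much less than (E) is needed.

\begin{theo}[see Theorem~\ref{theo:char}]
Let $X$ be as above. Suppose that {\rm(H)} holds and that one fixed point has a faithful tangential representation. Then either $X$ is equivariantly $C^r$ diffeomorphic to a topological toric manifold, or $X$ has orbits of each of the dimensions $1,3,\dots,2n-1$.
\end{theo}

One would like to have a criterion in terms of orbits and isotropy groups alone, or one in which a dense orbit replaces (E). The natural statements of both kinds are false.

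\begin{theo}[see Theorems~\ref{theo:sphere} and~\ref{theo:wild}]
Let $n\ge2$. Theorem~\ref{theo:intro1} fails if {\rm(E)} is omitted, if hyperbolicity is omitted, or if $r=1$, even for actions on simply connected manifolds with finitely many orbits and an open dense orbit. Moreover, the smooth actions on $(S^2)^n$ with the same orbits and isotropy groups as the standard one have no complete Borel invariant with values in a separable metric space.
\end{theo}

The paper is organized as follows. Section~\ref{sect:2} treats the action near a fixed point. In Section~\ref{sect:3} we pass from one fixed point to another along invariant surfaces. Faithfulness is proved in Section~\ref{sect:4} and the classification in Section~\ref{sect:5}. Sections~\ref{sect:6} and~\ref{sect:7} contain the counterexamples.

\section{Local properties at a fixed point}\label{sect:2}

We write $G=(\C^*)^n$, $T=(S^1)^n$ and $\exp(b)=(e^{b_1},\dots,e^{b_n})$ for $b\in\R^n$, so that $G=T\times\exp(\R^n)$. An action is of class $C^r$ if the action map is $C^r$. For compact groups we use Bochner's linearization theorem and the slice theorem, which hold in class $C^r$ \cite[Chapter 2]{du-ko00}. In particular, a compact group acting effectively on a connected manifold acts faithfully on the tangent space at any fixed point.

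\medskip\noindent{\bf Convention.}
Until the end of Section~\ref{sect:5}, $X$ is a closed connected $2n$-manifold with a $C^r$ action of $G$ whose restriction to $T$ is effective.
\medskip

Let $p$ be fixed by $T$. The tangent space $\tau_pX$ is a faithful $T$-representation of dimension $2n$. Hence there are $C^r$ coordinates $z=(z_1,\dots,z_n)\in\C^n$ centered at $p$ in which $T$ acts through an isomorphism onto the diagonal unitary group. So the fixed points of $T$ are isolated, finite in number, and fixed by $G$.

Since $G$ commutes with $T$, it acts on $\tau_pX=\C^n$ diagonally, by characters $\chi_1,\dots,\chi_n\colon G\to\C^*$. We call the linear forms
\[
a_j(b):=\log|\chi_j(\exp b)|\qquad(b\in\R^n)
\]
the \emph{exponents} at $p$. The point $p$ is hyperbolic if and only if no $a_j$ is zero. The representation $\tau_pX$ is faithful if and only if $a_1,\dots,a_n$ are linearly independent.

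For $x$ near $p$ with $z_j(x)\ne0$, define a linear form $f_j(x)$ on $\R^n$ by
\[
f_j(x)(b):=\frac{d}{ds}\Big|_{s=0}\log|z_j(\exp(sb)x)|.
\]

\begin{lemm}\label{lemm:est}
As $x\to p$ with $z_j(x)\neq0$, we have $f_j(x)\to a_j$ and, for each $\gamma\in G$,
\[
\log|z_j(\gamma x)|=\log|z_j(x)|+\log|\chi_j(\gamma)|+O(|z(x)|).
\]
\end{lemm}

\begin{proof}
Let $F$ be either $z_j\circ\gamma$ or the $j$-th component of a fundamental vector field. Near $p$ the hyperplane $z_j=0$ is the fixed point set of a circle in $T$, so $F$ vanishes on it. Hence
\[
F(z)=\int_0^1dF_{(z_1,\dots,uz_j,\dots,z_n)}(0,\dots,z_j,\dots,0)\,du.
\]
In the first case $dF$ is Lipschitz, which gives $F(z)=z_j(\chi_j(\gamma)+O(|z|))$. In the second case $dF$ is continuous, which gives the assertion on $f_j$.
\end{proof}

The next lemma is a simple case of Sternberg's theorem \cite{ster57}. It is also the kind of linearization on which \cite{zu-mi14} is based.

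\begin{lemm}\label{lemm:lin}
Let $g$ be a $C^r$ diffeomorphism of a manifold $M$ with $gp=p$ and $dg_p=\frac12\id$, and let $U=\{x\mid g^mx\to p\}$. Let $\kappa$ be a $\tau_pM$-valued chart centered at $p$ with $d\kappa_p=\id$. Then
\[
\varphi(x):=\lim_{m\to\infty}2^m\kappa(g^mx)
\]
defines a $C^r$ diffeomorphism $U\to\tau_pM$. If a diffeomorphism $\gamma$ fixes $p$ and commutes with $g$, then $\varphi\circ\gamma=d\gamma_p\circ\varphi$.
\end{lemm}

\begin{proof}
In the chart, write $g(z)=z/2+R(z)$ and $\varphi_m=2^mg^m$. Then
\[
\varphi_{m+1}=\varphi_m+R_m\circ\varphi_m,\qquad R_m(w):=2^{m+1}R(2^{-m}w).
\]
Since $R$ and $dR$ vanish at $0$, the $C^s$ norm of $R_m$ on a fixed ball is $O(2^{-m})$ for each finite $s\le r$. So the $\varphi_m$ are uniformly bounded on a small ball. By the chain rule and induction on $s$,
\[
\|D^s\varphi_{m+1}-D^s\varphi_m\|\le C_s2^{-m}(1+\|D^s\varphi_m\|)
\]
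there. Hence $\varphi_m$ converges in $C^s$, and the limit is a local diffeomorphism at $p$. The identity $\varphi=2^m\varphi\circ g^m$ then shows that $\varphi$ is a diffeomorphism of $U$ onto $\tau_pM$. For the last statement, put $y=g^mx$ in $\kappa(\gamma y)=d\gamma_p\kappa(y)+o(|\kappa(y)|)$.
\end{proof}

\begin{lemm}\label{lemm:smooth}
Let $V$ and $V'$ be faithful diagonal representations of $G$ on $\C^n$. Every equivariant $C^1$ diffeomorphism $\psi$ between invariant open subsets of $V$ and $V'$ is $C^\infty$.
\end{lemm}

\begin{proof}
Let $x$ be in the domain and put $x'=\psi(x)$. Let $N$ be the sum of the axes whose coordinates vanish at $x$. Choose $g\in G$ acting by $\frac12$ on $N$ and trivially on the other axes. Then $g$ fixes $x$ and $x'$, and $x+N$ lies in the domain by invariance. For $v\in N$ we have
\[
\psi(x+2^{-m}v)-x'=g^m(\psi(x+v)-x').
\]
The actions of $g$ on $V$ and $V'$ are conjugate by $d\psi_x$, and the left hand side tends to $0$. So $\psi(x+v)-x'$ lies in the $\frac12$-eigenspace of $g$. Multiplying by $2^m$ and letting $m\to\infty$ gives $\psi(x+v)=x'+d\psi_x(v)$. Thus $\psi(\gamma(x+v))=\gamma(x'+d\psi_x(v))$ for $\gamma\in G$. Since $(\gamma,v)\mapsto\gamma(x+v)$ is a submersion at $(1,0)$, the map $\psi$ is smooth near $x$.
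\end{proof}

\section{Faces and edges}\label{sect:3}

In this section and the next, all fixed points are assumed to be hyperbolic.

Let $p$ be a fixed point and $J\subset\{1,\dots,n\}$. Let $Y$ be the component through $p$ of the fixed point set of the subtorus $T_J=\{t\in T\mid\chi_j(t)=1\text{ for }j\in J\}$. It is a closed $G$-invariant $C^r$ submanifold with $\tau_pY=\C^J$. We call $Y$ a \emph{face}, and we call the $a_j$ with $j\in J$ the \emph{exponents of $Y$} at $p$. If $q\in Y$ is another fixed point, then $\tau_qY$ is a sum of $|J|$ axes of $\tau_qX$. Comparing dimensions of subtori, we see that $Y$ is the face defined by $q$ and these axes. The manifold $X$ is itself a face. A two-dimensional face is called an \emph{edge}.

Suppose that the exponents of $Y$ at $p$ are linearly independent. Then $(\chi_j)_{j\in J}\colon G\to(\C^*)^J$ is onto, so some element of $G$ acts on $\tau_pY$ by $\frac12$. By Lemma~\ref{lemm:lin}, $p$ has an invariant open neighborhood in $Y$ which is equivariantly $C^r$ diffeomorphic to $\tau_pY$. We call it the \emph{linear chart} of $Y$ at $p$. By hyperbolicity, an edge has a linear chart at each of its fixed points.

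Let $S$ be the edge tangent to the first axis at $p$, let $E\cong\C$ be its linear chart at $p$, and put $H=\ker\chi_1\subset G$. The isotypic decomposition under $T_{\{1\}}$ gives
\[
\tau X|_S=\tau S\oplus\nu_2\oplus\dots\oplus\nu_n,
\]
where $\nu_j$ is a complex line bundle on which $T_{\{1\}}$ acts by $\chi_j$. The group $G$ preserves each $\nu_j$ and its complex structure. If a face $Y$ contains $S$, then $\tau Y|_S$ is the sum of $\tau S$ and some of the $\nu_j$.

\begin{lemm}\label{lemm:edge}
\begin{enumerate}
\item Each $h\in H$ fixes $\overline E$ pointwise and acts on $\nu_j|_{\overline E}$ by the scalar $\chi_j(h)$.
\item $\overline E\setminus E$ is a single orbit, of dimension $0$ or $1$.
\item If this orbit is a point $q$, then $S=E\cup\{q\}$, and the exponents at $q$ belonging to $\tau S$ and $\nu_j$ have the form
\[
a_1'=-ca_1\ \text{ with }c>0,\qquad a_j'=a_j+c_ja_1\ \text{ with }c_j\in\R.
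\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The element $h$ fixes $E$, and hence $\overline E$. The scalar by which it acts on $\nu_j|_y$ is continuous in $y\in\overline E$ and constant on $G$-orbits. Since the orbit $E\setminus\{p\}$ is dense in $\overline E$, this scalar equals its value at $p$.

(2) The circle $T/T_{\{1\}}$ acts effectively on the closed connected surface $S$ and fixes $p$. So $S/T$ is a closed interval and $p$ gives one of its ends. The subset $E/T\cong[0,\infty)$ is open and contains this end, so it has exactly one frontier point. Thus $\overline E\setminus E$ is one orbit of the circle, and it is $G$-invariant.

(3) The point $q$ gives the other end of $S/T$, so $S=E\cup\{q\}$. For each $b\in\ker a_1$ there is $t\in T$ with $t\exp b\in H$. By (1), $a_1'$ and $a_j'-a_j$ therefore vanish on $\ker a_1$. We have $a_1'\neq0$ by hyperbolicity. If $a_1(b)>0$, then $\exp(sb)$ carries the points of $E\setminus\{p\}$ to $q$ as $s\to\infty$. Hence $a_1'(b)<0$.
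\end{proof}

In case (3) we say that the edge is \emph{complete}. It then consists of $p$, $q$ and one open orbit. By (3), the exponents of a face containing a complete edge span the same subspace at its two fixed points.

The following argument adapts the completeness argument of Ishida and Karshon \cite{is-ka12}.

\begin{prop}\label{prop:cover}
Let $Y$ be a face whose exponents at $p$ are linearly independent. Let $\Gamma$ be the set of fixed points joined to $p$ by chains of complete edges in $Y$. Then the exponents of $Y$ are linearly independent at each $q\in\Gamma$.

Suppose in addition that every edge in $Y$ which meets $\Gamma$ is complete. Then the linear charts $U_q$ $(q\in\Gamma)$ cover $Y$, and $Y$ has an open dense orbit.
\end{prop}

\begin{proof}
The first statement follows from Lemma~\ref{lemm:edge}~(3). Each $U_q$ has an open dense orbit. The charts at the two ends of a complete edge both contain the open orbit of that edge, so they meet. Hence all the $U_q$ have the same open dense orbit $O$.

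For $q\in\Gamma$ let $\sigma_q\subset\R^n$ be the cone on which all exponents of $Y$ at $q$ are $\le0$. We claim that these cones cover $\R^n$. Let $\Omega$ be the set of $b$ such that, at each $q\in\Gamma$, at most one exponent of $Y$ vanishes on $b$. It is the complement of finitely many subspaces of codimension two, so it is connected and dense. A point $b\in\sigma_q\cap\Omega$ is either interior to $\sigma_q$ or annihilated by exactly one exponent. In the latter case let $q'$ be the other end of the corresponding edge. By Lemma~\ref{lemm:edge}~(3), $b$ is interior to $\sigma_q\cup\sigma_{q'}$. So the closed set $\bigcup\sigma_q$ meets $\Omega$ in a nonempty open set, and the claim follows.

Fix $x\in O$. By the claim, $O$ is the union of the finitely many sets $T\exp(\sigma_q)x$, and each of these is bounded in $U_q\cong\tau_qY$. Therefore $\overline O=\bigcup U_q$. This set is open and closed in $Y$, so it equals $Y$.
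\end{proof}

\begin{prop}\label{prop:odd}
If $\tau_pX$ is faithful and some edge through $p$ is not complete, then $X$ has orbits of each of the dimensions $1,3,\dots,2n-1$.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lemm:edge} and take a point $x$ of the one-dimensional orbit $\overline E\setminus E$. By faithfulness, $(\chi_2,\dots,\chi_n)$ maps $H$ onto $(\C^*)^{n-1}$. Choose $g\in H$ with $\chi_j(g)=\frac12$ for $j\ge2$. Then $dg_x$ is $\frac12\id$ on $\nu_x:=\bigoplus_j\nu_j|_x$. It is the identity on $\tau_xS$ by continuity, because $g$ fixes the open subset $E$ of $S$.

By the strong stable manifold theorem \cite[Theorem III.8]{shub87}, the set
\[
M=\{y\in X\mid \operatorname{dist}(g^my,x)=O((3/4)^m)\}
\]
is an injectively immersed $C^2$ manifold with $\tau_xM=\nu_x$, on which $g$ contracts every point to $x$. Let $\kappa$ be a $\tau_xX$-valued chart of $X$ centered at $x$ with $d\kappa_x=\id$. By Lemma~\ref{lemm:lin}, $\varphi(y)=\lim2^m\kappa(g^my)$ is a bijection $M\to\nu_x$. The isotropy group $G_x$ preserves $M$, and $\varphi$ is $G_x$-equivariant by the last line of the proof of that lemma.

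The group $G_x$ acts on $\nu_x$ by complex diagonal matrices and contains $H$. So its orbits in $\nu_x$ have the dimensions $0,2,\dots,2n-2$. For $y\in M$ we have $G_y\subset G_x$, because $x=\lim g^my$. Hence
\[
\dim Gy=\dim Gx+\dim G_x\varphi(y)=1+\dim G_x\varphi(y).\qedhere
\]
\end{proof}

\section{Faithfulness of the tangential representations}\label{sect:4}

\begin{theo}\label{theo:faithful}
If every orbit has even dimension and every fixed point is hyperbolic, then the tangential representation at every fixed point is faithful.
\end{theo}

\begin{rema}
There is no local version of this theorem. On $\C^2$ put $\rho_j=|z_j|$. The vector fields $\rho_1\partial_{\rho_1}-\rho_2\partial_{\rho_2}$ and $|z_1z_2|^2\rho_1\partial_{\rho_1}$ commute with each other and with $T$. Together with $T$ they generate a local action whose orbits have even dimension. The origin is hyperbolic, but its exponents are opposite to each other.
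\end{rema}

\begin{proof}
Suppose that the theorem is false. Among the faces whose exponents are linearly dependent at some fixed point $p$, choose a face $Y$ of least dimension $2k$. By hyperbolicity, $k\ge2$.

There is no one-dimensional orbit, so all edges are complete. Let $\Gamma$ be the set of fixed points joined to $p$ by chains of edges in $Y$. The exponents of $Y$ span the same space $W$ at all points of $\Gamma$, and any $k-1$ of them are independent by minimality. So $\dim W=k-1$, and at each $q\in\Gamma$ the exponents of $Y$ satisfy a relation
\begin{equation}\label{rel}
\lambda_1a_1+\dots+\lambda_ka_k=0\qquad\text{with every }\lambda_j\ne0.
\end{equation}
Let $L\subset\R^n$ be the annihilator of $W$. Choose a complement $A$ of $L$ and put $G'=T\exp(A)$. Then $\dim A=k-1$, and any $k-1$ exponents of $Y$ at $q$ restrict to a basis of $A^*$.

Let $D$ be the union of the faces of dimension $2k-2$ in $Y$ which meet $\Gamma$. It is compact and $G$-invariant. By Proposition~\ref{prop:cover}, each of these faces is covered by linear charts centered at points of $\Gamma$. The group $G'$ acts on each such chart through the full diagonal group. Therefore
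\begin{equation}\label{clos}
\text{the closure of every $G'$-orbit in $D$ meets $\Gamma$.}
\end{equation}

For $q\in\Gamma$ let $B_q\subset Y$ be a small open polydisc in the coordinates $z_1,\dots,z_k$ at $q$, and let $B_q^*$ be the part where no coordinate vanishes. Then $B_q\setminus B_q^*\subset D$. Also $B_q^*\cap D=\emptyset$, because the $T$-orbits in $D$ have dimension less than $k$. By Lemma~\ref{lemm:est} we may assume that $f_1(x),\dots,f_{k-1}(x)$ restrict to a basis of $A^*$ for all $x\in B_q^*$.

\medskip\noindent{\bf Claim 1.}
All the $B_q^*$ lie in one orbit $O$. The set $N=O\cup D$ is open in $Y$, and $O$ is dense in $N$.
\medskip

The $T$-orbits in $B_q^*$ are the level sets of $(|z_1|,\dots,|z_k|)$. So the $G$-orbit of $x\in B_q^*$ has dimension $k+\operatorname{rank}(f_1(x),\dots,f_k(x))$, which is at least $2k-1$. By parity it is $2k$, so the orbit is open in $Y$. Being connected, $B_q^*$ lies in one orbit $O_q$, and $O_q$ is dense in $GB_q$.

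If $q$ and $q'$ are the ends of an edge, then $GB_q$ and $GB_{q'}$ meet, so $O_q=O_{q'}$. Finally, \eqref{clos} gives $O\cup D=\bigcup_qGB_q$. This proves the claim.

\medskip\noindent{\bf Claim 2.}
There is a diffeomorphism $O/T\cong A\times\R$ under which the $G'$-orbits become the sets $A\times\{\text{point}\}$. Moreover, $N$ is compact.
\medskip

Let $K$ be the isotropy group of the points of $O$, and let $\Lambda\subset\R^n$ be its image in $G/T$. Then $\Lambda$ is closed and $O/T=\R^n/\Lambda$ has dimension $k$. The group $K$ acts trivially on $N$, hence on $\tau_pY$, so $\Lambda\subset L$. Thus $O/T=A\times L/\Lambda$, where $L/\Lambda$ is a line or a circle.

If it were a circle, then $T\exp(L)/K$ would be a compact torus of dimension $k+1$. It would act effectively on the connected $2k$-manifold $N$ and fix $p$, so it would embed in $\mathrm{GL}(2k,\R)$. This is impossible. Hence $O/T\cong A\times\R\cong\R^k$.

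Take a compact neighborhood $M$ of $D$ in $N$. Its frontier is a compact subset of $O$, so it lies over a closed ball in $\R^k$. Let $O'$ be the part of $O$ over the complement of that ball. It is connected because $k\ge2$, and it misses the frontier of $M$. It meets $M$, because $O$ accumulates on $D$ while $O\setminus O'$ is compact. So $O'\subset M$, and $N=M\cup(O\setminus O')$ is compact.

\medskip\noindent{\bf Claim 3.}
At each $q\in\Gamma$, the numbers $\lambda_j$ in \eqref{rel} have the same sign.
\medskip

Suppose not. The image of $(a_1,\dots,a_k)\colon\R^n\to\R^k$ is the hyperplane orthogonal to $(\lambda_j)$, so it contains a vector with all entries negative. Hence there are $g\in G$ and $\theta<1$ with $|z(gx)|\le\theta|z(x)|$ for $x\in Y$ near $q$. Since $G$ is abelian and $O$ is one orbit, $g^mx$ tends to $q$ exponentially fast for every $x\in O$.

Put $\ell=\sum_j\lambda_j\log|z_j|$ on $B_q^*=O\cap B_q$. By Lemma~\ref{lemm:est} and \eqref{rel}, for each $\gamma\in G$ we have
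\[
\ell(\gamma x)=\ell(x)+O(|z(x)|)\qquad\text{as }x\to q.
\]
Taking $\gamma=g$, we see that $\ell_\infty(x)=\lim_m\ell(g^mx)$ exists on $O$ and that $\ell_\infty-\ell$ is bounded near $q$. Taking $\gamma$ arbitrary, we see that $\ell_\infty$ is $G$-invariant, hence constant on $O$. Then $\ell$ is bounded near $q$, which is absurd. This proves the claim.

\medskip
We now derive a contradiction. By Claim 2 there is a submersion $\pi\colon O\to\R$ whose fibers are the $G'$-orbits. Let $Z$ be a fiber. It is closed in $O$ and not compact, while $N$ is compact. So $\overline Z$ meets $D$, and by \eqref{clos} it contains a point $q\in\Gamma$.

As linear forms on $A$, write $f_k(x)=-\sum_{j<k}\mu_j(x)f_j(x)$ for $x\in B_q^*$. As $x\to q$ we have $\mu_j(x)\to\lambda_j/\lambda_k$, which is positive by Claim 3. After shrinking $B_q$ we may assume that $0<\mu_j\le C$ on $B_q^*$. Put $u_j=\log|z_j|$. Then
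\begin{equation}\label{leaf}
du_k=-\sum_{j<k}\mu_j\,du_j\qquad\text{along the $G'$-orbits in $B_q^*$.}
\end{equation}
Choose $\varepsilon>0$ such that $B_q$ contains the closed polydisc $P$ of radius $\varepsilon$, and consider the arc
\[
\omega(s)=(\varepsilon,\dots,\varepsilon,s),\qquad 0<s\le\varepsilon.
\]
Its velocity never satisfies \eqref{leaf}. So $\pi\circ\omega$ is strictly monotone, and $Z$ contains at most one point of the arc.

On the other hand, let $x\in Z\cap P$ and put $d_j=\log\varepsilon-u_j(x)\ge0$ for $j<k$. There is a unique $C^1$ vector field on $B_q^*$ which is tangent to the orbits of $\exp(A)$ and along which $u_j$ has derivative $d_j$ for all $j<k$. By \eqref{leaf}, the derivative of $u_k$ along it lies between $-C\sum d_j$ and $0$. So the trajectory of $x$ stays in a compact subset of $P\cap B_q^*$ up to time $1$, and it lies in $Z$. At time $1$ it reaches the $T$-orbit of $\omega(s)$ for some $s$ with $0<s\le|z_k(x)|$.

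Since $x$ can be taken arbitrarily close to $q$, the fiber $Z$ contains infinitely many points of the arc. This contradiction proves the theorem.
\end{proof}

\section{Classification}\label{sect:5}

\begin{theo}\label{theo:char}
Let $X$ be a closed connected $2n$-manifold with a $C^r$ action of $G$ whose restriction to $T$ is effective. The following are equivalent.
\begin{enumerate}
\item $X$ is equivariantly $C^r$ diffeomorphic to a topological toric manifold.
\item Conditions {\rm(E)} and {\rm(H)} hold.
\item Condition {\rm(H)} holds, some fixed point has a faithful tangential representation, and at least one of $1,3,\dots,2n-1$ is not the dimension of an orbit.
\end{enumerate}
\end{theo}

\begin{proof}
The charts of a topological toric manifold are faithful representations. In such a representation the orbits have even dimension, and the only fixed point is the origin, which is hyperbolic. So (1) implies (2). By Theorem~\ref{theo:faithful}, (2) implies (3).

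Assume (3), and let $\tau_pX$ be faithful. Apply Proposition~\ref{prop:cover} with $Y=X$. The tangential representation is faithful at every point of $\Gamma$. By Proposition~\ref{prop:odd}, every edge which meets $\Gamma$ is then complete. Hence $X$ has an open dense orbit and is covered by finitely many linear charts, each a faithful representation. The transition functions are $C^\infty$ by Lemma~\ref{lemm:smooth}. So these charts define a smooth structure, compatible with the given $C^r$ structure, in which $X$ is a topological toric manifold.
\end{proof}

We recall the combinatorial side from \cite{ifm13}. A \emph{complete non-singular topological fan} $\Delta$ of dimension $n$ consists of a finite simplicial complex $\Sigma$ and an element $(b_i+\sqrt{-1}c_i,v_i)\in\C^n\times\Z^n$ for each vertex $i$, subject to two conditions.
\begin{itemize}
\item The cones spanned by $\{b_i\}_{i\in I}$ $(I\in\Sigma)$ form a complete simplicial fan in $\R^n$ with underlying complex $\Sigma$.
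\item For each $I\in\Sigma$, the set $\{v_i\}_{i\in I}$ is part of a basis of $\Z^n$.
\end{itemize}
Fans which differ by a renaming of the vertices are identified. An \emph{omniorientation} orients the manifold, by means of its open orbit, and each closed connected submanifold of codimension two fixed pointwise by a $\C^*$-subgroup.

Theorem 8.1 and Corollary 8.2 of \cite{ifm13} state that a quotient construction $\Delta\mapsto X(\Delta)$ gives a bijection from these fans to the isomorphism classes of omnioriented topological toric manifolds, and that forgetting the omniorientation amounts to forgetting the sign of each $v_i$.

\begin{theo}\label{theo:class}
For every $r\ge2$, including $r=\infty$, the construction $\Delta\mapsto X(\Delta)$ gives a bijection
\[
\begin{split}
&\{\text{Complete non-singular topological fans of dimension $n$}\}\\
&\longrightarrow\ \left\{\begin{array}{c}\text{Omnioriented closed connected $2n$-manifolds with an}\\ \text{effective $C^r$ action of $(\C^*)^n$ satisfying {\rm(E)} and {\rm(H)}}\end{array}\right\},
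\end{split}
\]
where the manifolds are taken up to equivariant $C^r$ diffeomorphism preserving omniorientations. The same holds without omniorientations if each $v_i$ is taken up to sign.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:char}, every manifold on the right is $C^r$ isomorphic to a topological toric manifold. In particular, omniorientations make sense for it. By Lemma~\ref{lemm:smooth}, an equivariant $C^1$ diffeomorphism between topological toric manifolds is $C^\infty$. So the isomorphism classes on the right are exactly those classified in \cite{ifm13}.
\end{proof}

\begin{rema}
A fixed point must be assumed. Let $n=2$, let $T$ act on itself by multiplication, and let $\R^2=\C$ act on $\C P^1$ by translations. The product action on $T\times\C P^1$ is effective. Its two orbits have dimensions $4$ and $2$.
\end{rema}

\section{Three actions on the four-sphere}\label{sect:6}

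The cohomology ring of a topological toric manifold is generated in degree two \cite[Proposition 8.3]{ifm13}. Hence $S^4\times(\C P^1)^{n-2}$ is not even homotopy equivalent to one. In the constructions below, commuting vector fields are made flat along a boundary by a very slow compactification. This device is folklore; see \cite[Section 2.1]{zu-mi14}.

\begin{theo}\label{theo:sphere}
For $n\ge2$, the manifold $S^4\times(\C P^1)^{n-2}$ has effective $G$-actions of each of the following kinds, all with finitely many orbits, an open dense orbit and a fixed point:
\begin{enumerate}
\item a $C^\infty$ action in which each isotropy group is isomorphic to some $(\C^*)^k$, so that {\rm(E)} holds;
\item a $C^1$ action satisfying {\rm(E)} and {\rm(H)};
\item a $C^\infty$ action whose tangential representation is faithful at every fixed point, so that {\rm(H)} holds.
\end{enumerate}
\end{theo}

\begin{proof}
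Taking products with the standard action on $\C P^1$, we may assume $n=2$. In each case we give two commuting $T$-invariant vector fields $\xi,\eta$ on $S^4$.

\smallskip
\emph{Actions {\rm(1)} and {\rm(2)}.}
On $S^3\subset\C^2$ put $w=|z_1|^2-|z_2|^2$ and $V=\frac12((1-w)z_1,-(1+w)z_2)$. The vector field $V$ is $T$-invariant, preserves $\arg z_1$ and $\arg z_2$, and vanishes on the circles $w=\pm1$. It satisfies $Vw=1-w^2$. Put
\[
P=\frac{1-w^2}{1+w^2}V,\qquad R=\frac{w}{1+w^2}V.
\]
Where $|w|<1$, the coordinate $x=w/(1-w^2)\in\R$ gives $P=\partial_x$ and $R=x\partial_x$. On $S^3\times\R$, with coordinate $s$ on $\R$, define
\[
\xi=\delta(s)P,\qquad\eta=\partial_s+\frac{\delta'(s)}{\delta(s)}R,\qquad\text{where }\delta(s)=(1+s^2)^{-1/2}.
\]
Where $|w|<1$, these are the first two coordinate vector fields of the global coordinates $(x/\delta(s),s,\arg z_1,\arg z_2)$. So they commute, and this region is a free orbit. On the cylinders $w=\pm1$ we have $\xi=0$ and $\eta=\partial_s$. So each cylinder is an orbit with isotropy group $S^1\times\R\cong\C^*$.

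We obtain $S^4$ by adding a pole at each of the ends $s=\pm\infty$, with the chart $(z,s)\mapsto\rho z\in\C^2$ for a function $\rho$ of $|s|$ decreasing to $0$. In this chart $P$ and $R$ are homogeneous of degree one, so their $m$-th derivatives are $O(\rho^{1-m})$.

For (1), take $\rho=1/\log|s|$. Then $\delta$, $\delta'/\delta$ and $d\rho/ds$ are flat functions of $\rho$ at $0$. So $\xi$ and $\eta$ extend smoothly by zero.

For (2), take $\rho=e^{-|s|}$. Then $\partial_s=\mp\rho\partial_\rho$ is linear. The functions $\delta$ and $\delta'/\delta$ tend to $0$ at the poles, and so do their derivatives along $\rho\partial_\rho$. So $\xi$ and $\eta$ extend to $C^1$ vector fields with linear parts $0$ and $\mp\id$. They generate a $C^1$ action for which both poles are hyperbolic.

\smallskip
\emph{Action {\rm(3)}.}
We first compactify the translation action on the $(s,t)$-plane. Choose smooth functions $m(t)>0$ and $l(t)\ge0$ with $(m,l)=(|t|,0)$ for $t\le-1$ and $(m,l)=(1,t)$ for $t\ge1$. Choose a smooth non-decreasing function $\sigma$ with $\sigma(x)=\pm1$ for $\pm x\ge1$. The equation
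\[
s=m(t)x+l(t)\sigma(x)
\]
defines global coordinates $(x,t)$. Where $\pm x\ge1$, and also where $t\le-1$, the two translation fields are
\[
\xi=m^{-1}\partial_x,\qquad\eta=\partial_t-m^{-1}(m'x\pm l')\partial_x.
\]
We enlarge the plane in three steps.

(i) Close each line $t=\text{const}$ to a circle by adding a point $x=\infty$, with local coordinate $\theta=\operatorname{sgn}(x)/\log\log|x|$. The fields $\partial_x$ and $x\partial_x$ are flat at $\theta=0$ from both sides. So $\xi$ and $\eta$ extend smoothly to the cylinder.

(ii) Add one point at the end $t=-\infty$, using polar coordinates with radius $1/\log|t|$ and the circle of (i) as angle. Both fields are flat at this point.

(iii) Add a boundary at the end $t=+\infty$, using the two corner charts
\[
(y_1,y_2)=(e^{-s},e^{s-t}),\qquad(y_1',y_2')=(e^{s},e^{-s-t})
\]
with values in $[0,\infty)^2$, and the chart $(\theta,e^{-t})$ near $x=\infty$. These charts are smoothly compatible up to the boundary. Indeed $(y_1',y_2')=(1/y_1,y_1^2y_2)$. For $t>1$, the pair $(x,e^{-t})$ equals $(\log y_2,y_1y_2)$ where $x>1$ and $(-\log y_2',y_1'y_2')$ where $x<-1$. Both fields are smooth in these charts and tangent to the boundary.

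The result is a compact disc $Q$ with two corners and a smooth $\R^2$-action. It has nine orbits: the plane, the line $x=\infty$, the two ends of that line, three boundary arcs and the two corners.

Identify $Q$, as a surface with corners, with
\[
S^4/T=\{(q_1,q_2,h)\mid q_j\ge0,\ q_1+q_2+h^2=1\},\qquad q_j=|z_j|^2.
\]
A smooth vector field $\zeta$ on $Q$ tangent to the sides satisfies $\zeta q_j=g_jq_j$ with $g_j$ smooth. It lifts to the smooth $T$-invariant field $\dot z_j=\frac12g_jz_j$, $\dot h=\zeta h$ on $S^4$. The lifts of $\xi$ and $\eta$ preserve $\arg z_j$, so they commute. They define a $G$-action with nine orbits, one of which is free and dense. The fixed points lie over the corners. Their exponents are $(-s/2,(s-t)/2)$ and $(s/2,-(s+t)/2)$, and both pairs are linearly independent.
\end{proof}

\section{Actions without hyperbolicity}\label{sect:7}

One might hope to drop hyperbolicity and still classify the actions by some enlarged notion of fan, up to equivariant homeomorphism. The next theorem rules this out for invariants which, like topological fans, consist of finite combinatorial data and finitely many real numbers depending measurably on the action.

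\begin{theo}\label{theo:wild}
Let $n\ge2$. There are smooth $G$-actions $X_c$ on $(S^2)^n$, depending continuously on $c\in\{0,1\}^{\mathbb N}$ in the $C^\infty$ topology, with the following properties.
\begin{enumerate}
\item Each $X_c$ has the same orbits and the same isotropy groups as the standard action on $(\C P^1)^n$.
\item $X_c$ and $X_{c'}$ are equivariantly homeomorphic if and only if $c_k=c_k'$ for all but finitely many $k$.
\end{enumerate}
Hence no Borel map into a separable metric space classifies these actions up to equivariant homeomorphism, or up to equivariant diffeomorphism.
\end{theo}

\begin{proof}
On $(\C P^1)^n$ write $z_1=e^{s+\sqrt{-1}\theta}$ and $x=\log|z_2|$. We change the smooth structure of the first factor at $z_1=\infty$ by using the coordinate $\rho e^{-\sqrt{-1}\theta}$ with $\rho=1/\log s$. Take a smooth function $\psi\ne0$ with support in $(0,1)$. Put
\[
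\phi_c(s)=\sum_{k\ge1}c_k\,\psi(\log s-k)\quad\text{for }s>0,\qquad\phi_c(s)=0\quad\text{for }s\le0.
\]
We define $X_c$ by replacing the generator $\partial_s$ of the standard action with $\partial_s+\phi_c'(s)\partial_x$ and keeping all the other generators. We have
\[
\partial_s=-\rho^2e^{-1/\rho}\partial_\rho,\qquad\phi_c'=e^{-1/\rho}\sum_kc_k\,\psi'(1/\rho-k).
\]
These are flat at $\rho=0$, uniformly in $c$. So the action is smooth and depends continuously on $c$.

Where $z_1\ne0,\infty$, the map $(s,x)\mapsto(s,x+\phi_c(s))$ conjugates the standard action to $X_c$ and preserves every standard orbit. Where $z_1=0$ or $\infty$, the two actions agree. This proves (1).

Consider the map which leaves the other coordinates unchanged and is given by
\begin{equation}\label{shear}
(s,x)\mapsto(s,x+\phi_{c'}(s)-\phi_c(s)).
\end{equation}
If $c$ and $c'$ agree eventually, it is the identity for large $|s|$, so it gives an equivariant diffeomorphism $X_c\to X_{c'}$.

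Conversely, an equivariant homeomorphism $X_c\to X_{c'}$ preserves the open orbit. After composition with an element of $G$, it equals \eqref{shear} on that orbit. Continuity at $s=+\infty$, $x=0$ forces $\phi_{c'}(s)-\phi_c(s)$ to converge as $s\to\infty$. This difference vanishes at every $s=e^k$, so the limit is $0$, and $c_k=c_k'$ for large $k$. This proves (2), and also its analogue for diffeomorphisms.

Finally, a Borel invariant gives a function of $c$ which is unchanged when finitely many entries are altered. By Kolmogorov's zero-one law it is almost everywhere constant for the fair coin measure. Each equivalence class of sequences is countable, so the invariant is not complete.
\end{proof}

\begin{rema}
We have not determined which manifolds carry smooth actions as in Theorem~\ref{theo:sphere}~(1). That theorem shows only that they form a strictly larger class than the topological toric manifolds when $n\ge2$.
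\end{rema}

\end{document}
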